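\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathcal{H}_n}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[The wheel ideal in the polynomial representation]
{The Wheel Ideal in the Polynomial Representation of the Double Affine
Hecke Algebra of type $GL_n$: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At $t^{k+1}q^{r-1}=1$, the Laurent polynomials satisfying the wheel
condition form an irreducible representation of the double affine Hecke
algebra of type $GL_n$, with a basis of admissible nonsymmetric Macdonald
polynomials. We give a short proof of this theorem of Kasatani, using
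neither the duality relation nor the evaluation formula. We show that the
admissible polynomials lie in every nonzero subrepresentation, so that
their vanishing on wheels requires no computation.
\end{abstract}

\maketitle

\section{Introduction}

Cherednik's double affine Hecke algebra $\HH$ of type $GL_n$ \cite{C92}
depends on two parameters $t,q$ and acts on Laurent polynomials in $n$
variables. It contains commuting elements $Y_1,\dots,Y_n$, whose joint
eigenvectors are the nonsymmetric Macdonald polynomials $E_\lambda$,
$\lambda\in\ZZ^n$ \cite{C95}. For generic parameters this representation is
irreducible. For special parameters it can be reducible, and some
$E_\lambda$ can have poles.

Fix integers $1\leq k\leq n-1$ and $r\geq2$. We work at
\begin{equation}\label{eq:param}
t=u^{(r-1)/M},\qquad q=\tau u^{-(k+1)/M},
\end{equation}
where $u$ is an indeterminate, $M=\gcd(k+1,r-1)$ and
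$\tau=e^{2\pi\sqrt{-1}/(r-1)}$. Thus $t^{k+1}q^{r-1}=1$. Write
$\HH^{(k,r)}$ for the specialized algebra and $V$ for its polynomial
representation.

Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} characterized the span of certain
symmetric Macdonald polynomials at \eqref{eq:param} by a vanishing
condition, the wheel condition. Its nonsymmetric form is due to Kasatani
\cite{Ka}. Let $Z$ be the set of points $z=(z_1,\dots,z_n)$ with nonzero
coordinates for which there are distinct indices $j_1,\dots,j_{k+1}$ and
integers $m_1,\dots,m_k\geq0$ such that $m_1+\dots+m_k\leq r-2$ and
\begin{equation}\label{eq:wheel}
z_{j_{a+1}}=tq^{m_a}z_{j_a},\qquad j_a<j_{a+1}\ \text{ whenever } m_a=0,
\end{equation}
for $1\leq a\leq k$. The \emph{wheel ideal} $I=I^{(k,r)}$ consists of the
elements of $V$ that vanish on $Z$.

Given $\lambda\in\ZZ^n$, list the indices as $i_1,\dots,i_n$ so that
$\lambda_{i_1}\geq\dots\geq\lambda_{i_n}$, taking equal entries from left to
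right. We call $\lambda$ \emph{admissible} if, for each $1\leq a\leq n-k$,
\[
\lambda_{i_a}-\lambda_{i_{a+k}}\geq r,\qquad\text{or}\qquad
\lambda_{i_a}-\lambda_{i_{a+k}}=r-1\ \text{ and }\ i_a<i_{a+k}.
\]
Let $B=B^{(k,r)}$ be the set of admissible elements. Our aim is a simpler
proof of the following result.

\begin{thm}[{Kasatani \cite[Theorem 1.1]{Ka}}]\label{thm:main}
The polynomials $E_\lambda$, $\lambda\in B$, have no pole at
\eqref{eq:param}, and their specializations form a basis of $I$. The ideal
$I$ is an irreducible, $Y$-semisimple representation of $\HH^{(k,r)}$.
\end{thm}

The longest part of the proof in \cite{Ka} shows that $E_\lambda$ vanishes
on $Z$. It applies the duality relation, and for this it determines the
order of vanishing of $E_\mu(t^{-\rho})$ at \eqref{eq:param}, both for
admissible $\mu$ and for a family of non-admissible $\mu$. These orders are
found by following the number of wheels along chains of intertwiners.
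Duality and evaluation are used again for type $(C^\vee_n,C_n)$ in
\cite{Ka2}.

We never evaluate a Macdonald polynomial, and we never specialize a
non-admissible one. Theorem \ref{thm:main} follows at once from three
statements.
\begin{enumerate}
\item[(A)] $I$ is a nonzero subrepresentation of $V$.
\item[(B)] For $\lambda\in B$, the polynomial $E_\lambda$ has no pole and
lies in every nonzero subrepresentation of $V$.
\item[(C)] Every nonzero element of $I$ has an admissible exponent.
\end{enumerate}
In particular, (B) gives both the vanishing on $Z$ and the irreducibility.
To prove (B) and (C) we replace $\lambda$ by the integers $n\lambda_i-i$.
Admissibility then becomes a system of linear inequalities. Statement (B)
is proved by minimizing a sum of squares, and (C) by maximizing one. Beyond
the relations of $\HH$, we quote only the triangularity theorem that
defines $E_\lambda$ for generic parameters.

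Several ingredients come from earlier work. The proof of (A) is a direct
form of the invariance arguments in \cite[\S3.1]{FJMM} and \cite[\S3]{Ka}.
The proof of (C) keeps the limit $u\to1$ of \cite[\S3.4]{FJMM} and
\cite[\S5]{Ka}, and replaces their dual space, straightening and comparison
of dimensions by one extremal choice. Regularity is deduced from simplicity
of the eigenvalue, as in \cite{Ka}. Joining eigenvectors by intertwiners is
Cherednik's method \cite{C97}; see also \cite{Ka,SV}. With it, Cherednik
\cite{C07} constructed a semisimple submodule generalizing $I$ to other root
systems, without treating the wheel condition. For rational Cherednik
algebras it is well known that the polynomial representation has a unique
minimal submodule, because submodules are ideals \cite{ES,FS}. Griffeth
\cite{G} proved a Jack polynomial analogue of Theorem \ref{thm:main} by
studying this submodule, and (B) takes the same point of view. Finally, the
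composition series of $V$ conjectured in \cite{Ka} is treated in
\cite{En,ES} through the category $\mathcal{O}$ of the rational Cherednik
algebra. None of these results is used below.

Section 2 fixes notation and derives the two intertwiners that we need.
Sections 3, 4 and 5 prove (A), (B) and (C), respectively. The theorem is
deduced at the end of Section 5.

\section{The polynomial representation and its eigenvectors}

\subsection{The operators}
Our conventions are those of \cite{Ka,MN}. Put $\kappa=t^{1/2}-t^{-1/2}$.
On Laurent polynomials in $x_1,\dots,x_n$, let $X_i$ be multiplication by
$x_i$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
\begin{gather*}
T_i=t^{1/2}s_i+\frac{\kappa}{x_i/x_{i+1}-1}(s_i-1),\qquad
(\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}),\\
Y_i=T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.
\end{gather*}
The operators $X_i^{\pm1}$, $Y_i^{\pm1}$, $T_i$ define the polynomial
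representation of $\HH$. Among the relations of $\HH$ are
\begin{gather*}
(T_i-t^{1/2})(T_i+t^{-1/2})=0,\qquad T_iX_iT_i=X_{i+1},\qquad
T_iY_{i+1}T_i=Y_i,\\
Y_iY_j=Y_jY_i,\qquad\text{and}\qquad
T_iX_j=X_jT_i,\quad T_iY_j=Y_jT_i\quad(j\neq i,i+1).
\end{gather*}
Since $T_i^{-1}=T_i-\kappa$, a subspace is a subrepresentation exactly when
it is an ideal stable under $\omega^{\pm1}$ and all $T_i$.

\subsection{Nonsymmetric Macdonald polynomials}
For $\lambda\in\ZZ^n$ we call the integers
\[
h_i(\lambda)=n\lambda_i-i\qquad(1\leq i\leq n)
\]
the \emph{heights} of $\lambda$. They are distinct modulo $n$. The list
$i_a=i_a(\lambda)$ of the introduction puts them in decreasing order, and we
write
\[
p(\lambda)=(p_1>\dots>p_n),\qquad p_a=p_a(\lambda)=h_{i_a}(\lambda).
\]
The integer $p_a$ determines $i_a$ and $\lambda_{i_a}$, so $p(\lambda)$
determines $\lambda$. Define $\rho(\lambda)$ and $y(\lambda)$ by
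\[
\rho(\lambda)_{i_a}=\tfrac{n+1}{2}-a,\qquad
y(\lambda)_i=t^{\rho(\lambda)_i}q^{\lambda_i}.
\]
Passing from $\lambda$ to
$\omega\lambda=(\lambda_2,\dots,\lambda_n,\lambda_1+1)$ rotates the heights
and adds $1$ to each of them. Hence, with $y=y(\lambda)$,
\begin{equation}\label{eq:omega}
p(\omega\lambda)=p(\lambda)+(1,\dots,1),\qquad
y(\omega\lambda)=(y_2,\dots,y_n,qy_1).
\end{equation}

Write $\mu\leq\lambda$ if the partial sums of $\lambda-\mu$ are nonnegative
and its total sum is zero. Let $\lambda^+$ be the decreasing rearrangement
of $\lambda$. Write $\mu\prec\lambda$ if $\mu^+<\lambda^+$, or if
$\mu^+=\lambda^+$ and $\mu<\lambda$. Each $\lambda$ has only finitely many
elements below it. An \emph{exponent} of $f$ is a $\lambda$ such that
$x^\lambda$ occurs in $f$, and \emph{maximal} refers to $\prec$. An
\emph{eigenvector with eigenvalue} $y$ is a nonzero $v$ with $Y_iv=y_iv$ for
all $i$.

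We quote the following standard fact \cite{C95,MN}. The operators $Y_i$ are
triangular:
\begin{equation}\label{eq:tri}
Y_ix^\lambda\in y(\lambda)_i\,x^\lambda
+\sum_{\mu\prec\lambda}\ZZ[t^{\pm1/2},q^{\pm1}]\,x^\mu .
\end{equation}
Over $\CC(t^{1/2},q)$ there is therefore a unique eigenvector
$E_\lambda=x^\lambda+\sum_{\mu\prec\lambda}c_{\lambda\mu}x^\mu$, and its
eigenvalue is $y(\lambda)$.

\subsection{Intertwiners}
The next lemma is well known \cite{C97,Kn,Sa}. It holds for specialized
parameters as well as generic ones, and we include the computation.

\begin{lem}\label{lem:int}
Suppose that a subrepresentation $N$ contains an eigenvector $v$ with
eigenvalue $y$.
\begin{enumerate}
\item[(i)] If $y=y(\lambda)$, then $N$ contains eigenvectors with
eigenvalues $y(\omega\lambda)$ and $y(\omega^{-1}\lambda)$.
\item[(ii)] If $y_1/y_2\notin\{1,t,t^{-1}\}$, then $N$ contains an
eigenvector with eigenvalue $s_1y=(y_2,y_1,y_3,\dots,y_n)$.
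\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $A=X_n\omega$. From the formulas for $\omega$ and $T_j$ we get
$T_jA=AT_{j+1}$ for $j\leq n-2$, and
\[
T_{n-1}\omega A=T_{n-1}X_{n-1}\omega^2=X_nT_{n-1}^{-1}\omega^2
=A\omega T_1^{-1}.
\]
These give $Y_iA=AY_{i+1}$ for $i<n$. Also
$Y_nA=\omega X_1T_1\cdots T_{n-1}\omega=qAY_1$. By \eqref{eq:omega}, the
vectors $A^{\pm1}v$ are as required.

(ii) We have $Y_1T_1=T_1Y_2+\kappa Y_1$ and $Y_2T_1=T_1Y_1-\kappa Y_1$. So
the vector $v'=(T_1-\beta)v$, where $\beta=\kappa y_1/(y_1-y_2)$, satisfies
$Y_iv'=(s_1y)_i\,v'$ for all $i$. If $v'=0$, then $\beta=t^{1/2}$ or
$\beta=-t^{-1/2}$, which means that $y_1/y_2=t^{\pm1}$.
\end{proof}

\section{The subrepresentation defined by the wheel condition}

From now on the parameters are given by \eqref{eq:param}, unless they are
called generic. The ground field $\KK$ is $\CC(u)$ with
$t^{1/2}=u^{(r-1)/2M}$ adjoined, and
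$V=\KK[x_1^{\pm1},\dots,x_n^{\pm1}]$. (The square root is only a
normalization. With $t^{1/2}T_i$ and $t^{(n-1)/2}Y_i$ in place of $T_i$ and
$Y_i$, everything is defined over $\CC(u)$.) Since
$t^aq^b=\tau^bu^{(a(r-1)-b(k+1))/M}$, we have for integers $a,b$
\begin{equation}\label{eq:res}
t^aq^b=1\iff(a,b)\in\ZZ\cdot(k+1,r-1).
\end{equation}

A wheel can be closed up. Put $j_{k+2}=j_1$ and
$m_{k+1}=r-1-\sum_{a\leq k}m_a\geq1$. Then \eqref{eq:wheel} holds for all
$a\in\ZZ/(k+1)$, and $\sum_am_a=r-1$. Conversely, in such cyclic data some
$m_a$ is positive, and after a rotation we may take it to be $m_{k+1}$. So
$Z$ is also described by the cyclic data.

\begin{prop}\label{prop:A}
The ideal $I$ is a nonzero subrepresentation of $V$.
\end{prop}

\begin{proof}
It contains $\prod_{i\neq j}\prod_{m=0}^{r-2}(x_j-tq^mx_i)$, so it is
nonzero.

Let $z\in Z$, with cyclic data $(j_a,m_a)$, and let
$z'=(qz_n,z_1,\dots,z_{n-1})$. Replace each $j_a<n$ by $j_a+1$. If some
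$j_a=n$, then $m_a\geq1$, and we replace $(j_a,m_{a-1},m_a)$ by
$(1,m_{a-1}+1,m_a-1)$. The new data satisfy \eqref{eq:wheel} for $z'$, so
$z'\in Z$. The $n$-th iterate of $z\mapsto z'$ is $z\mapsto qz$, which is a
bijection of $Z$. Hence $z\mapsto z'$ is a bijection of $Z$, and
$\omega^{\pm1}I\subset I$.

Now let $f\in I$. We have
\[
(x_i-x_{i+1})\,T_if=t^{-1/2}(tx_i-x_{i+1})\,s_if-\kappa x_{i+1}f.
\]
For $z\in Z$, exchanging the labels $i$ and $i+1$ shows that $s_iz\in Z$,
unless $(j_a,j_{a+1},m_a)=(i,i+1,0)$ for some $a$. In that case
$z_{i+1}=tz_i$. So the right side vanishes on $Z$. Vanishing on $Z$ means
being killed by each of the substitutions
\[
x_{j_a}\mapsto t^{a-1}q^{m_1+\dots+m_{a-1}}x_{j_1}\qquad(2\leq a\leq k+1)
\]
attached to the wheels. These are ring homomorphisms into a domain, and by
\eqref{eq:res} none of them kills $x_i-x_{i+1}$. Hence $T_if\in I$.
\end{proof}

\section{The lower estimate}

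We have
$p_a-p_{a+k}=n(\lambda_{i_a}-\lambda_{i_{a+k}})+(i_{a+k}-i_a)$ and
$0<|i_{a+k}-i_a|<n$. Therefore
\begin{equation}\label{eq:adm}
\lambda\in B\iff p_a(\lambda)-p_{a+k}(\lambda)>(r-1)n
\quad\text{for }1\leq a\leq n-k.
\end{equation}
In particular $\omega B=B$. The following inequality controls both the
eigenvalues and the intertwiners.

\begin{lem}\label{lem:key}
Let $\lambda\in B$, $1\leq a<b\leq n$ and $m\in\ZZ$. If
$t^{b-a}q^m\in\{1,t,t^{-1}\}$, then $p_a(\lambda)-p_b(\lambda)>mn$.
\end{lem}

\begin{proof}
By \eqref{eq:res}, there is an integer $l$ with $m=l(r-1)$ and
$b-a\geq l(k+1)-1$. If $l\leq0$, the claim holds because $p_a>p_b$. If
$l\geq1$, then $b\geq a+lk$, and \eqref{eq:adm} gives
$p_a-p_b\geq p_a-p_{a+lk}>l(r-1)n$.
\end{proof}

\begin{lem}\label{lem:simple}
If $\lambda\in B$, $\mu\in\ZZ^n$ and $y(\mu)=y(\lambda)$, then
$\mu=\lambda$.
\end{lem}

\begin{proof}
If the index lists of $\lambda$ and $\mu$ agree, then
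$\rho(\lambda)=\rho(\mu)$, and $\lambda=\mu$ since $q$ is not a root of
unity. Otherwise there are $i=i_a(\lambda)$ and $j=i_b(\lambda)$, with
$a<b$, such that $j$ comes immediately before $i$ in the list of $\mu$.
Comparing the two expressions for $y_i/y_j$ gives
\[
t^{b-a}q^m=t^{-1},\qquad m=(\lambda_i-\lambda_j)-(\mu_i-\mu_j).
\]
By Lemma \ref{lem:key},
$h_i(\mu)-h_j(\mu)=p_a(\lambda)-p_b(\lambda)-mn>0$. This is impossible,
since $j$ comes before $i$ in the list of $\mu$.
\end{proof}

\begin{lem}\label{lem:proj}
Let $\lambda\in B$. Then $E_\lambda$ has no pole at \eqref{eq:param}. A
subrepresentation $N\subset V$ contains the specialized $E_\lambda$ if it
contains either
\begin{enumerate}
\item[(i)] a polynomial having $\lambda$ as a maximal exponent, or
\item[(ii)] an eigenvector with eigenvalue $y(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in V$ have $\lambda$ as a maximal exponent; for instance,
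$f=x^\lambda$. Let $F$ be the finite set of all $\mu\neq\lambda$ such that
$\mu\preceq\nu$ for some exponent $\nu$ of $f$. For $\mu\in F$, Lemma
\ref{lem:simple} provides an index $j(\mu)$ at which $y(\mu)$ and
$y(\lambda)$ differ after specialization. For generic parameters put
\[
\Pi=\prod_{\mu\in F}
\frac{Y_{j(\mu)}-y(\mu)_{j(\mu)}}{y(\lambda)_{j(\mu)}-y(\mu)_{j(\mu)}}.
\]
This operator has no pole at \eqref{eq:param}. It fixes $E_\lambda$ and
kills $E_\mu$ for $\mu\in F$. Each $x^\nu$ is $E_\nu$ plus a combination of
the $E_\mu$ with $\mu\prec\nu$. Hence $\Pi x^\lambda=E_\lambda$, and
$\Pi x^\nu=0$ for the other exponents $\nu$ of $f$. Thus $E_\lambda$ has no
pole, and after specialization $\Pi f$ is a nonzero multiple of $E_\lambda$.
This settles (i).

In case (ii), let $\nu$ be a maximal exponent of the eigenvector. Then
$y(\nu)=y(\lambda)$ by \eqref{eq:tri}. So $\nu=\lambda$ by Lemma
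\ref{lem:simple}, and (i) applies.
\end{proof}

\begin{prop}\label{prop:B}
Every nonzero subrepresentation $N\subset V$ contains $E_\lambda$ for all
$\lambda\in B$.
\end{prop}

\begin{proof}
Let $\Lambda=\{\lambda\in B: E_\lambda\in N\}$. Multiply a nonzero element
of $N$ by a high power of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. Every exponent
$\lambda$ of the product has $\lambda_i-\lambda_{i+1}\geq r$ for all $i$,
and so is admissible. By Lemma \ref{lem:proj}(i), $\Lambda$ is nonempty. By
Lemmas \ref{lem:int}(i) and \ref{lem:proj}(ii), $\omega\Lambda=\Lambda$.

Suppose that $\Lambda\neq B$. Choose $\lambda\in\Lambda$ and
$\mu\in B\setminus\Lambda$ so that the integer vector $d=p(\lambda)-p(\mu)$
has the least possible value of $\sum_ad_a^2$. The $d_a$ are not all equal,
for otherwise $\lambda=\omega^{d_1}\mu$. The $p_a(\lambda)$ represent each
residue modulo $n$ once. Going round the residues, we therefore find $a,b$
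with
\[
p_a(\lambda)\equiv p_b(\lambda)+1\pmod n,\qquad d_a>d_b.
\]
Applying the same power of $\omega$ to $\lambda$ and $\mu$ does not change
$d$. So we may assume that $i_a(\lambda)=1$ and $i_b(\lambda)=2$. Put
$m=\lambda_1-\lambda_2$. Then
\begin{equation}\label{eq:wall}
p_a(\lambda)-p_b(\lambda)=mn+1,\qquad p_a(\mu)-p_b(\mu)\leq mn-1,
\end{equation}
because the second difference is smaller than the first and is not
divisible by $n$. In particular $d_a-d_b\geq2$. We show that
$\nu=s_1\lambda$ lies in $\Lambda$ and is closer to $\mu$.

The heights of $\nu$ are the entries of
$p'=p(\lambda)-\epsilon_a+\epsilon_b$, where $\epsilon_1,\dots,\epsilon_n$
is the standard basis of $\ZZ^n$. Indeed, $h_2(\nu)=p'_a$ and
$h_1(\nu)=p'_b$. Consider an inequality $p_c-p_e>ln$, with $c\neq e$ and
$l\in\ZZ$, that holds for both $p(\lambda)$ and $p(\mu)$. It holds for $p'$
as well. If $\{c,e\}=\{a,b\}$, this is because $p'_a-p'_b=mn-1$ lies between
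the two differences in \eqref{eq:wall}. Otherwise $p'_c-p'_e$ differs from
$p_c(\lambda)-p_e(\lambda)$ by at most $1$ and is not divisible by $n$. Thus
$p'$ is decreasing and satisfies \eqref{eq:adm}. This means that
\[
p(\nu)=p',\qquad y(\nu)=s_1y(\lambda),\qquad \nu\in B.
\]

The ratio $y(\lambda)_1/y(\lambda)_2=t^{b-a}q^m$ is not in
$\{1,t,t^{-1}\}$. Otherwise Lemma \ref{lem:key} would contradict
\eqref{eq:wall}: apply it to $\mu$ and $(a,b,m)$ if $a<b$, and to $\lambda$
and $(b,a,-m)$ if $a>b$. So $\nu\in\Lambda$ by Lemmas \ref{lem:int}(ii) and
\ref{lem:proj}(ii). But replacing $\lambda$ by $\nu$ lowers the sum of
squares by $2(d_a-d_b-1)>0$, contrary to the choice of $\lambda$ and $\mu$.
\end{proof}

\begin{rem}
The vector $p(\lambda)/n$ lies in an alcove of the affine arrangement of
type $A_{n-1}$, and by \eqref{eq:adm} the admissible alcoves fill a convex
region. Lemma \ref{lem:key} says that this region meets none of the walls
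where an intertwiner degenerates. The proof above is the usual walk between
two alcoves of a convex region.
\end{rem}

\section{The upper estimate and the proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:C}
Every nonzero $f\in I$ has an exponent in $B$.
\end{prop}

\begin{proof}
After multiplying $f$ by a power of $u-1$, we may assume that its
coefficients are regular at $u=1$ and do not all vanish there. (If $\KK$
contains $u^{1/2}$, we take $u^{1/2}=1$.) Then
$g=f|_{u=1}\in\CC[x_1^{\pm1},\dots,x_n^{\pm1}]$ is nonzero, and its exponents
are exponents of $f$. At $u=1$ we have $t=1$ and $q=\tau$.

For any set $J$ of $k+1$ indices, $g$ vanishes on the group
\[
G_J=\{z\in(\CC^\times)^n: z_j^{r-1}\text{ is the same for all }j\in J\}.
\]
To see this, take $z\in G_J$ and write $z_j=w\tau^{l_j}$ for $j\in J$, with
$0\leq l_j\leq r-2$. List $J$ as $j_1,\dots,j_{k+1}$ so that the pairs
$(l_j,j)$ increase lexicographically. Replacing each $z_{j_a}$ by
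$wt^{a-1}q^{l_{j_a}}$ gives a point of $Z$ whose value at $u=1$ is $z$.

Choose an exponent $\lambda$ of $g$ that maximizes $\sum_ih_i(\lambda)^2$,
and suppose that $\lambda\notin B$. By \eqref{eq:adm}, some difference
$p_a-p_{a+k}$ is at most $(r-1)n$. It is strictly smaller, since it is not
divisible by $n$. Put $J=\{i_a,\dots,i_{a+k}\}$ and $c=(p_a+p_{a+k})/2$.
Then
\begin{equation}\label{eq:close}
|h_j(\lambda)-c|<\tfrac12(r-1)n\qquad(j\in J).
\end{equation}
Distinct characters of $G_J$ are linearly independent, so $g$ has an
exponent $\mu\neq\lambda$ with $x^\mu=x^\lambda$ on $G_J$. This equality
implies
\[
\mu_j=\lambda_j\ \ (j\notin J),\qquad
\mu_j\equiv\lambda_j\bmod(r-1)\ \ (j\in J),\qquad
\textstyle\sum_j\mu_j=\sum_j\lambda_j.
\]
Whenever $\mu_j\neq\lambda_j$, we thus have $j\in J$ and
$|h_j(\mu)-h_j(\lambda)|\geq(r-1)n$. By \eqref{eq:close}, $h_j(\mu)$ is then
strictly farther from $c$ than $h_j(\lambda)$. The heights of $\mu$ and of
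$\lambda$ have the same sum, so
\[
\sum_jh_j(\mu)^2-\sum_jh_j(\lambda)^2
=\sum_j(h_j(\mu)-c)^2-\sum_j(h_j(\lambda)-c)^2>0.
\]
This contradicts the choice of $\lambda$. Hence $\lambda\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:proj}, the $E_\lambda$ with $\lambda\in B$ have no pole.
By Propositions \ref{prop:A} and \ref{prop:B}, their specializations lie in
$I$. Since $E_\lambda$ is $x^\lambda$ plus lower terms, these polynomials
together with the monomials $x^\mu$, $\mu\notin B$, form a basis of $V$. By
Proposition \ref{prop:C}, $I$ meets the span of those monomials only in $0$.
Hence $\{E_\lambda:\lambda\in B\}$ is a basis of $I$. It consists of
eigenvectors, so $I$ is $Y$-semisimple. By Proposition \ref{prop:B}, every
nonzero subrepresentation of $I$ contains this basis, so $I$ is irreducible.
\end{proof}

\end{document}
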